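\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Large gaps between primes in almost all short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best known lower bound for the largest gap between primes up to $X$ has order
\[ \cG(X)=\frac{\log X\,(\log\log X)^2\,\log\log\log\log X}{(\log\log\log X)^2}. \]
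We show that gaps of this order occur nearly everywhere. For a suitable $K=X^{o(1)}$, almost every interval of length $K$ below $X$ contains $\frac18\cG(X)$ consecutive composite numbers, and $X^{1-o(1)}$ of the prime gaps below $X$ are this long. For intervals of length $X^\theta$ with $0<\theta\le1$, any constant smaller than $(1+\theta)/8$ may replace $\frac18$. The proof constructs a sieve weight with small Fourier coefficients which is positive only at the start of a long run of composites, and then bounds the moments of its short sums.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G(X)$ be the largest difference between two consecutive primes up to $X$. These differences have mean $\sim\log X$, and Westzynthius \cite{West} was the first to show that $G(X)/\log X$ is unbounded. Erd\H{o}s \cite{Erd} and Rankin \cite{Ran} refined his construction, arriving at\footnote{Here $\log_j$ is the $j$-fold iterated logarithm. See Section \ref{not-sec} for other notation.}
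\[ G(X)\ge (c+o(1))\frac{\log X\log_2X\log_4X}{(\log_3X)^2} \]
for some $c>0$. For a long time only the constant was improved; see for instance \cite{MP,Pin}. Ford, Green, Konyagin and Tao \cite{FGKT}, and independently Maynard \cite{May}, proved that every $c$ is admissible, and together \cite{FGKMT} they gained a factor of $\log_3X$. Two further advances came in 2026. The tilted sieve of GPT-5.6 Sol (see Freiberg's account \cite{Fre}) gave $G(X)\gg\log X\log_2X/\log_4X$. Then OpenAI \cite{OAI} obtained the present record
\begin{equation}\label{record}
G(X)\gg\cG(X):=\frac{\log X\,(\log_2X)^2\log_4X}{(\log_3X)^2}.
\end{equation}

Each of these theorems asserts that one long gap exists. We ask how many such gaps there are, and how far one must travel from a typical integer to meet one. The argument of \cite{OAI} can be carried out inside any interval of length $K$, where it yields $\gg\cG(K)$ consecutive composites. When $K=X^{o(1)}$ this is $o(\cG(X))$. Our main result is that for almost all intervals there is no such loss.

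\begin{thm}\label{main}
Fix $0<c<\frac14$, and call a set of at least $c\,\cG(X)$ consecutive composite numbers a \emph{long run}.
\begin{itemize}
\item[(i)] Fix an integer $r\ge1$. Uniformly for $1\le K\le X$, the number of integers $0\le N\le X$ for which $(N,N+K]$ contains no long run is at most
\[ X^{\max(1,\,8rc)+o(1)}K^{-r}. \]
\item[(ii)] The interval $[1,X]$ contains $X^{1-o(1)}$ disjoint long runs.
\item[(iii)] For fixed $\theta>4c$ and large $X$, every interval of at least $X^\theta$ positive integers contains a long run.
\end{itemize}
\end{thm}

Taking $r=1$, we see that almost every interval of length $X^\theta$ contains a long run as soon as $c<(1+\theta)/8$, and that for $c\le\frac18$ a length $X^{o(1)}$ is enough. In the latter range we can determine, up to a factor $X^{o(1)}$, both the number of large gaps and the low moments of the distances between them.

\begin{cor}\label{cor}
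Fix $0<c\le\frac18$. Delete from $[1,X]$ every integer belonging to a long run, and let $\ell_1,\dots,\ell_m$ be the cardinalities of the maximal intervals of integers that remain. Then
\[ \sum_{i=1}^m\ell_i^{\,t}=X^{1+o(1)}\qquad\text{for each fixed } 0\le t\le 1+\Big\lfloor\frac1{8c}\Big\rfloor. \]
In particular, $X^{1-o(1)}$ of the gaps between consecutive primes up to $X$ exceed $\frac18\cG(X)$.
\end{cor}

The method also reaches shorter intervals, with a slow decay in the length of the run. Let $W=W(X)$ satisfy
\begin{equation}\label{Wcond}
W\to\infty,\qquad \log W=o(\log_2X),
\end{equation}
and put
\begin{equation}\label{Vdef}
V:=\frac{\log_2X}{\log W+2\log_3X},\qquad \cG(X;W):=\log X\log_2X\,\frac{V\log_2V}{\log V}.
\end{equation}

\begin{thm}\label{short}
Fix $0<\kappa<\frac14$ and assume \eqref{Wcond}. For all but $X^{1-(1-o(1))/W}$ of the integers $0\le N\le X$, the interval $(N,N+X^{1/W}]$ contains at least $\kappa\,\cG(X;W)$ consecutive composite numbers.
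\end{thm}

For example, fix $A>0$ and let $K=\exp(\log X/(\log_2X)^A)$. Then almost every interval of length $K$ contains $(\frac1{4A+8}-o(1))\cG(X)$ consecutive composites. This exceeds $\cG(K)$ by a factor $\asymp_A(\log_2X)^A$.

We stress that we do not improve the order of magnitude in \eqref{record}. What is strengthened is the conclusion: a single gap of that order is replaced by $X^{1-o(1)}$ of them, spread throughout $[1,X]$. Much more should be true. Cram\'er's model \cite{Cra} suggests that gaps exceeding $\lambda\log X$ have frequency roughly $e^{-\lambda}$, and that $G(X)$ is at least of order $\log^2X$; see also Granville \cite{Gra}. For fixed $\lambda$, a positive frequency was recently established in \cite{OAI2}.

All of our results come from one object. Throughout the paper we write
\begin{equation}\label{LP}
L:=\log X,\qquad P:=\exp(L/\log^4L).
\end{equation}

\begin{definition}\label{det-def}
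Let $y\le X/4$ be a positive integer and let $R,\Lambda\ge1$. A \emph{detector} of length $y$, level $R$ and height $\Lambda$ is a function $w:\Z\to\R$ with the following properties.
\begin{itemize}
\item[(D1)] If $w(n)>0$, then each of $n+1,\dots,n+y$ has a prime factor $\le P$.
\item[(D2)] There is an expansion
\[ w(n)=1+\sum_{1<q\le R}\ \sum_{\substack{a\bmod q\\(a,q)=1}}\widehat w(a/q)\,e(an/q),\qquad |\widehat w(a/q)|\le\frac\Lambda q, \]
in which $q$ runs over squarefree integers with no prime factor exceeding $P$.
\item[(D3)] We have $w(n)\le\Lambda$ for $1\le n\le X$.
\end{itemize}
\end{definition}

If $n\ge P$ and $w(n)>0$, then $n+1,\dots,n+y$ are composite. Summing a detector over a long interval therefore produces runs of composites.

\begin{lem}\label{long-sums}
Suppose that there is a detector of length $y$, level $R$ and height $\Lambda$, and put $R_1:=\Lambda R(1+\log R)$. Then every interval of more than $P+y+R_1$ positive integers contains $y$ consecutive composite numbers. If $P+y+R_1+1\le X/2$, then $[1,X]$ contains at least $X/(2\Lambda y)$ disjoint sets of $y$ consecutive composite numbers.
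\end{lem}

\begin{proof}
Let $I$ be a finite interval of integers. Summing geometric series in (D2) gives
\[ \Big|\sum_{n\in I}w(n)-\#I\Big|\le\sum_{1<q\le R}\frac\Lambda q\sum_{1\le a\le q/2}\frac qa\le R_1. \]
For the first claim, let $I$ be the given interval without its first $\lfloor P\rfloor$ and last $y$ elements. Then $w$ is positive somewhere on $I$. For the second, let $I$ consist of the integers in $(P,X-y]$. The sum of $w$ over $I$ is at least $X/2$, so by (D3) we have $w(n)>0$ for at least $X/(2\Lambda)$ values $n\in I$. Now keep every $y$th of these values, starting with the first.
\end{proof}

Most of the paper is devoted to the construction of detectors.

\begin{thm}\label{det-thm}
Fix $\kappa,\alpha$ with $0<2\kappa<\alpha<1$, and assume \eqref{Wcond}. For large $X$ there is a detector of length $y=\lceil\kappa\,\cG(X;W)\rceil$, level $X^\alpha$ and height $X^{o(1/W)}$.
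\end{thm}

Here is an outline of the argument, with its sources. The Erd\H{o}s--Rankin sieve uses the primes up to a little less than $L$ to cover all of $\{1,\dots,y\}$ apart from a set $S$ of $O(L)$ shifts. We cannot afford a separate congruence for each $h\in S$. The discovery of \cite{OAI} is that one can attach to $h$ a divisor sum, with coefficients proportional to $1/\log d$, which vanishes when $n+h$ has no prime factor in a long range. The product of these sums over $h\in S$ survives truncation to level $X^{O(1)}$. We take from \cite{OAI} this divisor sum, the truncation (a relative of the simplex cutoff in \cite{May-small}), and the device of evaluating the truncated product at an uncovered shift. Radomskii \cite{Rad} and Shatunov \cite{Sha} give other applications of the same ideas.

Our change is to divide the primes in $(y,P]$ at a point $Z$ much larger than any power of $y$. The divisor sum uses only the primes above $Z$, and it is attached to $h$ only if $n+h$ has no prime factor in $(y,Z]$. In this way all primes above $y$ contribute their full sieving power, which gives the constants in Theorem \ref{main}. Their mutual dependence is controlled by a one-line differential inequality. At the same time each modulus that occurs has only $O(L/\log Z)$ prime factors above $y$, and this keeps the height small. Once the height is small, the large sieve and the moment method of Montgomery and Vaughan \cite{MV} show that the detector has positive sum over almost every short interval, even though the interval is far shorter than the level.

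\subsection{Notational conventions}\label{not-sec}

Asymptotic notation refers to the limit $X\to\infty$. Implied constants and rates of decay may depend on parameters described as fixed, and on the function $W$, but on nothing else. We always take $X$ sufficiently large. The letter $p$ denotes a prime, $\gamma$ is Euler's constant, $\omega(n)$ counts the distinct prime factors of $n$, and $e(t):=e^{2\pi it}$. We write $[y]$ for $\{1,\dots,y\}$ and $\#A$ for the cardinality of $A$. For a periodic function $f$ on $\Z$, its mean over a period is $\E_nf(n)$, and $\widehat f(a/q):=\E_nf(n)e(-an/q)$. Random objects appear in boldface.

\section{On short sums of a detector}\label{short-sec}

In this section we deduce the results of the introduction from Theorem \ref{det-thm}. The tool is the following counterpart of Lemma \ref{long-sums} for short intervals.

\begin{lem}\label{moments}
Fix an integer $r\ge1$, and suppose that there is a detector of length $y$, level $R$ and height $\Lambda$. For $K\ge1$, let $E(K)$ count the integers $0\le N\le X$ for which $(N,N+K]$ does not contain $y$ consecutive composite numbers. Then
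\[ E(K)\ll (X+R^{2r})\,L^{4^r}\Big(\frac{\Lambda^2y}{K}\Big)^r. \]
\end{lem}

\begin{proof}
The bound is trivial for $K<8y$. Otherwise put $K_1:=\lfloor K/4\rfloor\ge K/8\ge y$, and let
\[ \Delta(N):=\frac1{K_1}\sum_{j=1}^{K_1}w(N+2K_1+j)-1. \]
If $N$ is counted by $E(K)$ and $N+2K_1\ge P$, then $\Delta(N)\le-1$ by (D1). Integers $N\ge0$ with $N+2K_1<P$ exist only if $K\ll P$. Their number is then $O(P)=O(XK^{-r})$, since $P=X^{o(1)}$. So it suffices to bound $\sum_{0\le N\le X}\Delta(N)^{2r}$.

The frequencies of the trigonometric polynomial $\Delta^r$ are fractions with denominator at most $R^r$, so distinct ones are at least $R^{-2r}$ apart modulo $1$. The dual form of the large sieve inequality \cite{MV-ls} states that $\sum_{N\in I}|\sum_ic_ie(Nt_i)|^2\le(\#I+\delta^{-1})\sum_i|c_i|^2$ for an interval $I$ and $\delta$-separated points $t_i\in\R/\Z$. With Parseval's identity it gives
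\begin{equation}\label{ls}
\sum_{0\le N\le X}\Delta(N)^{2r}\le(X+1+R^{2r})\,\E_n\Delta(n)^{2r}.
\end{equation}

Write $\Delta=\sum_{q>1}\Delta_q$, where $\Delta_q$ collects the frequencies with reduced denominator $q$. Counting pairs $j\equiv j'\pmod q$ shows that
\[ \sum_{a=1}^{q-1}\Big|\frac1{K_1}\sum_{j=1}^{K_1}e(aj/q)\Big|^2\le\frac q{K_1}\Big(\frac{K_1}q+1\Big)-1=\frac q{K_1}. \]
Hence by (D2) and Parseval's identity,
\begin{equation}\label{Dq}
\sum_{n\bmod q}|\Delta_q(n)|^2\le q\cdot\frac{\Lambda^2}{q^2}\cdot\frac q{K_1}=\frac{\Lambda^2}{K_1}.
\end{equation}

Now let $q_1,\dots,q_{2r}$ be squarefree with least common multiple $q$. The mean of $\prod_i\Delta_{q_i}$ vanishes unless every prime dividing $q$ divides at least two of the $q_i$. In that case we have the basic inequality of Montgomery and Vaughan \cite{MV},
\begin{equation}\label{mv}
\sum_{n\bmod q}\prod_{i}|\Delta_{q_i}(n)|\le\prod_i\Big(\sum_{n\bmod q_i}|\Delta_{q_i}(n)|^2\Big)^{1/2}.
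\end{equation}
To see this, use the Chinese remainder theorem to sum over one coordinate $n\bmod p$ at a time. At least two factors depend on that coordinate, so the sum of their product is at most the product of their $\ell^2$ norms in it.

Combining \eqref{Dq} and \eqref{mv}, we obtain
\[ \E_n\Delta(n)^{2r}\le\Big(\frac{\Lambda^2}{K_1}\Big)^r\sum_{q_1,\dots,q_{2r}}\frac1{\operatorname{lcm}(q_1,\dots,q_{2r})}\le\Big(\frac{\Lambda^2}{K_1}\Big)^r\prod_{p\le P}\Big(1+\frac{4^r}p\Big). \]
The product is $O(L^{4^r})$, and the lemma follows from \eqref{ls}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{short} assuming Theorem \ref{det-thm}]
For Theorem \ref{main}, take $W=\log_3X$. Then $V\sim\log_2X/(2\log_3X)$, so $\cG(X;W)\sim\frac12\cG(X)$. Given any fixed $\alpha\in(4c,1)$, choose $\kappa\in(2c,\alpha/2)$. Theorem \ref{det-thm} supplies a detector of level $X^\alpha$, height $X^{o(1)}$ and length $y=X^{o(1)}$, with $y\ge c\,\cG(X)$. As $\alpha$ may be arbitrarily close to $4c$, part (i) follows from Lemma \ref{moments}, and parts (ii) and (iii) follow from Lemma \ref{long-sums}.

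For Theorem \ref{short}, take $\alpha=\frac12$, and apply Lemma \ref{moments} with $r=1$ and $K=X^{1/W}$. The factor $L^4\Lambda^2y$ is $X^{o(1/W)}$ by \eqref{Wcond}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $r=\lfloor1/(8c)\rfloor\ge1$, and let $K\le X$ be a power of two. A remaining interval with $2K\le\ell_i<4K$ accounts for at least $K$ of the integers $N$ counted in Theorem \ref{main}(i). So there are at most $X^{1+o(1)}K^{-r-1}$ such intervals. Summing over $K$, and adding the intervals with $\ell_i=1$, we get $\sum_i\ell_i^{r+1}\le X^{1+o(1)}$.

No prime has been deleted, so $\sum_i\ell_i\ge\pi(X)$. Cauchy's inequality now gives $m\ge\pi(X)^2/\sum_i\ell_i^2\ge X^{1-o(1)}$. Since $m\le\sum_i\ell_i^t\le\sum_i\ell_i^{r+1}$, the asymptotic follows. Finally, the deleted block between two neighbouring intervals is a long run with a prime at each side, and there are $m-1$ such blocks.
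\end{proof}

\section{Main construction}\label{main-sec}

We turn to Theorem \ref{det-thm}. Fix constants $\kappa_1,\beta$ with
\[ \kappa<\kappa_1<\beta<\alpha/2. \]
By \eqref{Wcond} and \eqref{Vdef} we have $V\to\infty$ and $V=o(\log L)$, and therefore
\begin{equation}\label{ysize}
L\log L\le y\le L\log^2L.
\end{equation}
Let $\Pi$ be the product of the primes in $(y,P]$. After disposing of the small primes, we shall be left with the following task.

\begin{thm}[First reduction]\label{first-red}
Let $S\subset[y]$ satisfy $\#S\le\kappa_1e^{-\gamma}L$. Then there is a $\Pi$-periodic function $v:\Z\to\R$ such that
\begin{itemize}
\item[(a)] $v(n)\le0$ whenever $n+h$ is coprime to $\Pi$ for some $h\in S$;
\item[(b)] $\E_nv(n)\ge\frac12$;
\item[(c)] for reduced fractions $a/q$ we have $|\widehat v(a/q)|\le X^{o(1/W)}/q$, and $\widehat v(a/q)=0$ if $q>X^{2\beta}$;
\item[(d)] $v(n)\le X^{o(1/W)}$ for $1\le n\le X$.
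\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{det-thm} assuming Theorem \ref{first-red}]
Fix $\delta>0$ with $(1+\delta)\kappa<\kappa_1$, and set
\[ x:=\frac L{W\log W},\qquad u:=(1+\delta)\frac{\log V}{\log_2V},\qquad z:=y^{1/u}. \]
Then $\log x\sim\log y\sim\log L$ and $z<x<y$. First remove from $[y]$ the class $a_p:=0\pmod p$ for every $z<p\le x$. A surviving integer either has a prime factor in $(x,y]$ or has no prime factor exceeding $z$.

By \eqref{ysize} we have $\log(y/x)\le(1+o(1))(\log L)/V$. So Mertens' theorem bounds the number of survivors of the first kind by
\[ y\sum_{x<p\le y}\frac1p\le y\,\frac{\log(y/x)+O(1)}{\log x}\le(1+o(1))\frac yV. \]
The number of integers up to $y$ with no prime factor exceeding $z$ is $yu^{-(1+o(1))u}$ when $u\to\infty$ and $u\le z^{1/2}$; see \cite[Corollary 1.3]{HT}. These conditions hold here, and $u\log u\sim(1+\delta)\log V$. So there are $o(y/V)$ survivors of the second kind.

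Next, for each $p\le z$ in turn, remove a class $a_p\pmod p$ holding at least $1/p$ of the current survivors. By Mertens' theorem the final set $S$ satisfies
\[ \#S\le(1+o(1))\frac yV\cdot\frac{e^{-\gamma}u}{\log y}=(1+\delta+o(1))\kappa e^{-\gamma}L\le\kappa_1e^{-\gamma}L. \]

Let $v$ be the function that Theorem \ref{first-red} provides for this $S$. Put $Q:=\prod_{p\le x}p\le4^x=X^{o(1/W)}$, choose $b$ with $b\equiv-a_p\pmod p$ for all $p\le x$, and define
\[ w(n):=Q\,1_{n\equiv b\ (\mathrm{mod}\ Q)}\,\frac{v(n)}{\widehat v(0)}. \]
Suppose that $w(n)>0$. Then $n+h$ shares a factor with $Q$ for $h\in[y]\setminus S$, and with $\Pi$ for $h\in S$. This is (D1), and (D3) follows from (b) and (d). Since $Q$ and $\Pi$ are coprime, $w$ has mean $1$. Moreover, if $q=q_0q_1$ with $q_0\mid Q$ and $q_1\mid\Pi$, then each $|\widehat w(a/q)|$ with $(a,q)=1$ equals $|\widehat v(a_1/q_1)|/\widehat v(0)$ for some $a_1$ coprime to $q_1$. By (b) and (c) this is at most $QX^{o(1/W)}/q$, and it vanishes unless $q\le QX^{2\beta}\le X^\alpha$. This is (D2).
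\end{proof}

From now on $S$ is as in Theorem \ref{first-red} and $k:=\#S$, so that $k\le L\le y/2$. Put
\begin{equation}\label{params}
Z:=\exp(W\log^2L),\qquad D:=X^\beta,\qquad \sigma:=\frac{\log^2L}{L}.
\end{equation}
Thus $Z$ exceeds every fixed power of $L$, while
\begin{equation}\label{sizes}
\log_2Z=o(\log L),\qquad \sigma\log P=o(1).
\end{equation}
Let $\PP_1$ be the set of primes in $(y,Z]$, let $\PP_2$ be the set of primes in $(Z,P]$, and let $\PP:=\PP_1\cup\PP_2$.

By an \emph{array} we mean a $\{0,1\}$-valued matrix $\xi=(\xi_{p,h})_{p\in\PP,\,h\in S}$ with at most one $1$ in each row $p\in\PP_1$. Let $\cC$ be the set of arrays with at most one $1$ in every row. The elements of $S$ are distinct modulo each $p\in\PP$, so every integer $n$ determines an array $\xi(n)\in\cC$ by $\xi_{p,h}(n):=1_{p\mid n+h}$.

It is easier to compute with a random array $\bxi$ in which the entries for large primes are independent. We take its rows to be independent, with the following laws.
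\begin{itemize}
\item For $p\in\PP_1$, the row is zero with probability $1-k/p$, and equals each of the $k$ unit vectors with probability $1/p$.
\item For $p\in\PP_2$, the entries are independent, and each equals $1$ with probability $1/(p-k+1)$.
\end{itemize}
In both cases, the probability of a given unit vector is $1/(p-k)$ times that of the zero row. The same is true of row $p$ of $\xi(\mathbf n)$, when $\mathbf n$ is uniform modulo $\Pi$. By the Chinese remainder theorem we conclude that
\begin{equation}\label{law}
\xi(\mathbf n)\text{ has the law of }\bxi\text{ conditioned on }\bxi\in\cC.
\end{equation}

For a real function $J$ on arrays, write $\|J\|^2:=\E J(\bxi)^2$. For $h\in S$, let $J^{(h)}(\xi)$ be the value of $J$ at the array obtained from $\xi$ by setting column $h$ to zero. Define
\[ \psi_{p,h}:=\frac1p-\xi_{p,h}\quad(p\in\PP_1),\qquad \psi_{p,h}:=\frac{1-\xi_{p,h}}{p-k}-\xi_{p,h}\quad(p\in\PP_2). \]
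Each $\psi_{p,h}(\bxi)$ has mean zero, and
\begin{equation}\label{psi}
|\psi_{p,h}|\le\min\Big(1,\ \xi_{p,h}+\frac2p\Big),\qquad \|\psi_{p,h}\|^2=\frac1{p-k}\quad\text{if }p\in\PP_2.
\end{equation}
Call a function $F$ on arrays \emph{admissible} if it can be written as
\[ F=\sum_Uc_U\prod_{(p,h)\in U}\psi_{p,h},\qquad c_U\in[-1,1], \]
where $U$ runs over the subsets of $\PP\times S$ with $\prod_{(p,h)\in U}\max(p,Z)\le D$.

\begin{thm}[Second reduction]\label{second-red}
There is an admissible function $F$ with
\[ \|1_{\cC}F\|^2-\sum_{h\in S}\|F^{(h)}\|^2\ge\frac12. \]
\end{thm}

\begin{proof}[Proof of Theorem \ref{first-red} assuming Theorem \ref{second-red}]
Set
\[ v(n):=F(\xi(n))^2-\sum_{h\in S}F^{(h)}(\xi(n))^2. \]
If $n+h$ is coprime to $\Pi$, then column $h$ of $\xi(n)$ is already zero, so $F^{(h)}(\xi(n))=F(\xi(n))$. This gives (a). By \eqref{law},
\[ \PR(\bxi\in\cC)\,\E_nv(n)=\|1_\cC F\|^2-\sum_{h\in S}\|1_\cC F^{(h)}\|^2\ge\frac12, \]
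which gives (b).

For (c) and (d), note that every set $U$ occurring in $F$ has at most $\Omega:=L/\log Z$ elements, and that
\begin{equation}\label{Omega}
L^{O(\Omega)}=\exp\Big(O\Big(\frac L{W\log L}\Big)\Big)=X^{o(1/W)}.
\end{equation}
Expand each of the $k+1$ squares in $v$ as a sum over pairs $(U,U')$. Let $m$ be the product of the distinct primes appearing in $U\cup U'$, so that $m\le D^2$ and $\omega(m)\le2\Omega$. The term indexed by $(U,U')$ has the form $c_Uc_{U'}\prod_{p\mid m}f_p(n)$. Here $f_p$ is a nonempty product of functions $\psi_{p,h}(\xi(n))$, some of which may be replaced by their values at $\xi_{p,h}=0$. It is $p$-periodic, and $\E_n|f_p(n)|\le3/p$ by \eqref{psi}. Hence the Fourier coefficient of this term at a reduced fraction $a/q$ vanishes unless $q\mid m$, and is at most $3^{2\Omega}/m$ in absolute value. For a given $m$ there are at most $(1+2\Omega k)^{2\Omega}=L^{O(\Omega)}$ pairs $(U,U')$. Therefore
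\[ |\widehat v(a/q)|\le L^{O(\Omega)}\sum_{\substack{q\mid m\mid\Pi\\ m\le D^2}}\frac1m. \]
The sum is $O(L/q)$, and it is empty for $q>D^2$. With \eqref{Omega} this proves (c).

If $1\le n\le X$, then \eqref{psi} gives
\[ \sum_{p\in\PP}\sum_{h\in S}|\psi_{p,h}(\xi(n))|\le k\Big(\frac{\log(2X)}{\log y}+\sum_{p\le P}\frac2p\Big)\le L^2. \]
It follows that $|F(\xi(n))|\le\sum_{i\le\Omega}L^{2i}/i!=L^{O(\Omega)}$. Since $v(n)\le F(\xi(n))^2$, this proves (d).
\end{proof}

To prove Theorem \ref{second-red} we first build a function $\Phi$ with $\Phi^{(h)}=0$ for every $h$, ignoring admissibility, and then truncate it. Let $\cD$ be the set of squarefree integers $d>1$ whose prime factors all lie in $\PP_2$. Put $\varphi_k(d):=\prod_{p\mid d}(p-k)$ and
\[ B:=\sum_{d\in\cD}\frac1{\varphi_k(d)\log d},\qquad M(s):=\sum_{d\in\cD}\frac{d^s}{\varphi_k(d)\log^2d}. \]
These sums are estimated in Section \ref{sums-sec}, with the following outcome.

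\begin{lem}\label{sums}
We have
\begin{itemize}
\item[(i)] $B\ge(e^{-\gamma}+o(1))\log L/\log Z$;
\item[(ii)] $M(0)\ll1/\log^2Z$;
\item[(iii)] $M(\sigma)\le M(0)+(1+o(1))\sigma B$.
\end{itemize}
\end{lem}

For $d\in\cD$ write $\psi_{d,h}:=\prod_{p\mid d}\psi_{p,h}$, and define
\begin{equation}\label{Phi-def}
g_h:=-\frac1B\sum_{d\in\cD}\frac{\psi_{d,h}}{\log d},\qquad \rho_h:=\prod_{p\in\PP_1}(1-\xi_{p,h}),\qquad \Phi:=\prod_{h\in S}(1+\rho_hg_h).
\end{equation}
If column $h$ is zero, then $\rho_h=1$ and $\psi_{d,h}=1/\varphi_k(d)$, so that $g_h=-1$. Thus
\begin{equation}\label{vanish}
\Phi^{(h)}=0\qquad(h\in S).
\end{equation}

Each row $p\in\PP_1$ has at most one $1$, so for $A\subset S$ we have
\[ \prod_{h\in A}\rho_h=\prod_{p\in\PP_1}\Big(1-\frac{\#A}p+\sum_{h\in A}\psi_{p,h}\Big). \]
Multiplying out \eqref{Phi-def} therefore gives $\Phi=\sum_{f,\vec d}\Phi_{f,\vec d}$. Here $f$ runs over the squarefree products of primes from $\PP_1$, the vector $\vec d=(d_h)_{h\in S}$ has entries in $\cD\cup\{1\}$, and with $A:=\{h:d_h>1\}$,
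\begin{equation}\label{pieces}
\Phi_{f,\vec d}:=\prod_{\substack{p\in\PP_1\\ p\nmid f}}\Big(1-\frac{\#A}p\Big)\prod_{p\mid f}\Big(\sum_{h\in A}\psi_{p,h}\Big)\prod_{h\in A}\frac{-\psi_{d_h,h}}{B\log d_h}.
\end{equation}
Put $\langle f,\vec d\,\rangle:=Z^{\omega(f)}\prod_hd_h$ and define
\[ F:=\sum_{\langle f,\vec d\,\rangle\le D}\Phi_{f,\vec d}. \]
This function is admissible. Indeed, when the middle product in \eqref{pieces} is expanded, each monomial $\prod_{(p,h)\in U}\psi_{p,h}$ determines $(f,\vec d\,)$ and has $\prod_{(p,h)\in U}\max(p,Z)=\langle f,\vec d\,\rangle$. Its coefficient lies in $[-1,1]$, because $B\log Z\ge1$ by Lemma \ref{sums}(i).

We need three estimates, whose proofs occupy the next section.

\begin{lem}\label{trunc}
We have $\|\Phi\|\ge1$ and $\|\Phi-F\|^2\le L^{-10}\|\Phi\|^2$.
\end{lem}

\begin{lem}\label{collide}
We have $\|1_\cC\Phi\|\sim\|\Phi\|$.
\end{lem}

\begin{lem}\label{subst}
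For every function $J$ on arrays and every $h\in S$, we have $\|J^{(h)}\|^2\le L\|J\|^2$.
\end{lem}

Assume these for now. By \eqref{vanish} we have $F^{(h)}=(F-\Phi)^{(h)}$, so Lemmas \ref{trunc} and \ref{subst} give
\[ \sum_{h\in S}\|F^{(h)}\|^2\le kL\|F-\Phi\|^2\le L^{-8}\|\Phi\|^2. \]
On the other hand, Lemmas \ref{trunc} and \ref{collide} give
\[ \|1_\cC F\|\ge\|1_\cC\Phi\|-\|\Phi-F\|=(1-o(1))\|\Phi\|. \]
Since $\|\Phi\|\ge1$, Theorem \ref{second-red} follows.

\section{Probability estimates}\label{prob-sec}

\subsection{Proof of Lemma \ref{trunc}}

The functions $\Phi_{f,\vec d}$ are pairwise orthogonal. If two of them have different $\vec d$, then some $\psi_{p,h}$ with $p\in\PP_2$ occurs exactly once in their product. It has mean zero and is independent of all the other factors. If they have the same $\vec d$ but different $f$, the same reasoning applies to one of the factors $\sum_{h\in A}\psi_{p,h}$ with $p\in\PP_1$. Consequently, on setting
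\[ \Sigma(s):=\sum_{f,\vec d}\langle f,\vec d\,\rangle^s\,\|\Phi_{f,\vec d}\|^2, \]
we have
\begin{equation}\label{rankin}
\|\Phi\|^2=\Sigma(0),\qquad\|\Phi-F\|^2\le D^{-\sigma}\Sigma(\sigma).
\end{equation}

We evaluate $\Sigma(s)$ by grouping terms according to $j=\#A$. By \eqref{psi}, $\|\psi_{d,h}\|^2=1/\varphi_k(d)$. For $p\in\PP_1$, the sum $\sum_{h\in A}\bxi_{p,h}$ is the indicator of an event of probability $j/p$, so $\|\sum_{h\in A}\psi_{p,h}\|^2=\frac jp(1-\frac jp)$. Therefore
\begin{align*}
\Sigma(s)&=\sum_{j=0}^k\binom kj\Big(\frac{M(s)}{B^2}\Big)^j\prod_{p\in\PP_1}\Big(\Big(1-\frac jp\Big)^2+Z^s\,\frac jp\Big(1-\frac jp\Big)\Big)\\
&=\sum_{j=0}^k\binom kj\nu_j\Big(\frac{M(s)}{B^2}\Big)^j\prod_{p\in\PP_1}\Big(1+(Z^s-1)\frac jp\Big),
\end{align*}
where $\nu_j:=\prod_{p\in\PP_1}(1-j/p)$. Introduce the polynomial $H(t):=\sum_j\binom kj\nu_jt^j$ and the numbers
\[ \eta:=(Z^\sigma-1)\sum_{p\in\PP_1}\frac1p,\qquad t_0:=\frac{M(0)}{B^2},\qquad t_1:=\frac{e^\eta M(\sigma)}{B^2}. \]
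Then $\Sigma(0)=H(t_0)\ge1$, which is the first claim of the lemma, and $\Sigma(\sigma)\le H(t_1)$.

We do not need the size of either quantity, only their ratio. For $0\le j<k$ we have $\nu_{j+1}\le\nu_1\nu_j$ and $(j+1)\binom k{j+1}\le k\binom kj$. Comparing coefficients gives
\[ H'(t)\le k\nu_1H(t)\qquad(t\ge0). \]
As $t_1\ge t_0$, it follows that
\begin{equation}\label{ratio}
\Sigma(\sigma)\le\Sigma(0)\exp\big(k\nu_1(t_1-t_0)\big).
\end{equation}

By \eqref{sizes}, $\eta\ll\sigma\log Z\log_2Z=o(\sigma\log Z\log L)$, and in particular $\eta=o(1)$. Parts (i) and (ii) of Lemma \ref{sums} then give $\eta M(0)=o(\sigma B)$. Together with part (iii), this shows that
\[ t_1-t_0\le(1+o(1))\frac\sigma B. \]
Mertens' theorem and \eqref{ysize} give $\nu_1\sim\log L/\log Z$. Using Lemma \ref{sums}(i) again, and the bound $k\le\kappa_1e^{-\gamma}L$, we find that
\[ k\nu_1(t_1-t_0)\le(e^\gamma+o(1))\sigma k\le(\kappa_1+o(1))\sigma L. \]
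Recall that $\sigma L=\log^2L$ and $D=e^{\beta L}$. From \eqref{rankin} and \eqref{ratio} we obtain
\[ \|\Phi-F\|^2\le\exp\big(-(\beta-\kappa_1-o(1))\log^2L\big)\|\Phi\|^2\le L^{-10}\|\Phi\|^2, \]
since $\beta>\kappa_1$. \qed

\subsection{Proof of Lemma \ref{collide}}

We begin with a pointwise bound for $g_h$. Put
\begin{equation}\label{Tdef}
T(s):=\sum_{d\in\cD}\frac{d^{-s}}{\varphi_k(d)}=\prod_{p\in\PP_2}\Big(1+\frac{p^{-s}}{p-k}\Big)-1.
\end{equation}
From $1/\log d=\int_0^\infty d^{-s}\,ds$ we get $B=\int_0^\infty T(s)\,ds$ and
\[ g_h=\frac1B\int_0^\infty\Big(1-\prod_{p\in\PP_2}(1+p^{-s}\psi_{p,h})\Big)\,ds. \]
Since $-1\le\psi_{p,h}\le1/(p-k)$, the product lies between $\max(0,1-PZ^{-s})$ and $1+T(s)$. Hence
\[ -1\le g_h\le\frac1B\int_0^\infty\min(1,PZ^{-s})\,ds=\frac{1+\log P}{B\log Z}, \]
and so $0\le1+\rho_hg_h\le L$.

Let $\PR^*$ be the probability measure on arrays with density $\Phi^2/\|\Phi\|^2$ relative to the law of $\bxi$. We must show that $\PR^*(\cC)=1-o(1)$. Condition on the rows $p\in\PP_1$, which fixes every $\rho_h$. Under $\PR^*$ the columns $(\xi_{p,h})_{p\in\PP_2}$, $h\in S$, are then independent, and column $h$ has density
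\[ \frac{(1+\rho_hg_h)^2}{1+\rho_h\|g_h\|^2}\le L^2 \]
relative to its original law. For $p\in\PP_2$ and $h\ne h'$, the event $\xi_{p,h}=\xi_{p,h'}=1$ thus has probability $O(L^4/p^2)$. By the union bound,
\[ 1-\PR^*(\cC)\ll k^2L^4\sum_{p>Z}\frac1{p^2}\ll\frac{L^6}Z=o(1). \]
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{subst}}

Let $\bxi'$ be $\bxi$ with column $h$ set to zero. Its rows are again independent, and we compare their laws with those of $\bxi$. For $p\in\PP_1$, the only row that becomes more likely is the zero row, whose probability rises from $1-k/p$ to $1-(k-1)/p$. For $p\in\PP_2$, the probability of a row is multiplied either by $0$ or by $1/\PR(\bxi_{p,h}=0)$. In both cases no probability grows by a factor larger than $1+1/(p-k)$. Since $k\le y/2$, we have $1/(p-k)=1/p+O(y/p^2)$ for $p\in\PP$, and so
\[ \prod_{p\in\PP}\Big(1+\frac1{p-k}\Big)\ll\log P=o(L). \]
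Thus $\PR(\bxi'=\xi)\le L\,\PR(\bxi=\xi)$ for every array $\xi$. As $\|J^{(h)}\|^2=\E J(\bxi')^2$, the lemma follows. \qed

\section{Proof of Lemma \ref{sums}}\label{sums-sec}

With $T$ as in \eqref{Tdef}, we have
\[ B=\int_0^\infty T(s)\,ds,\qquad M(0)=\int_0^\infty sT(s)\,ds. \]
Because $P^\sigma=1+o(1)$ and $\sum_{p>Z}(k+1)/p^2=o(1)$, we have uniformly for $s\ge-\sigma$ that
\begin{equation}\label{Tasy}
1+T(s)\sim\exp\Big(\sum_{Z<p\le P}p^{-1-s}\Big).
\end{equation}
Suppose that $0<s\le1/\log Z$. We have $\zeta(1+s)\sim1/s$, and $\log(1-p^{-1-s})=\log(1-1/p)+O(s\log p/p)$. So the Euler product and Mertens' theorems give
\begin{equation}\label{tail1}
\sum_{p>Z}p^{-1-s}=\log\frac{e^{-\gamma}}{s\log Z}+O(s\log Z)+o(1).
\end{equation}
In the same range,
\begin{equation}\label{tail2}
\sum_{p>P}p^{-1-s}\le\frac1{\log P}\sum_p\frac{\log p}{p^{1+s}}\ll\frac1{s\log P}.
\end{equation}

For (i), restrict the integral for $B$ to the range
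\[ \frac{\log L}{\log P}\le s\le\frac1{\log L\log Z}. \]
There $T(s)\sim e^{-\gamma}/(s\log Z)$ uniformly, by \eqref{Tasy}--\eqref{tail2}. By \eqref{LP} and \eqref{sizes}, the ratio of the two endpoints is $L^{1-o(1)}$. Integrating gives (i).

For (ii), \eqref{Tasy} and \eqref{tail1} give $T(s)\ll1/(s\log Z)$ for $0<s\le s_0:=1/\log Z$. Every $d\in\cD$ exceeds $Z$, so for $s\ge s_0$ we have $T(s)\le Z^{s_0-s}T(s_0)\ll Z^{-s}$. Each of the two ranges contributes $O(1/\log^2Z)$ to $M(0)$.

For (iii), apply the inequality $e^t\le1+t+t^2e^t$ with $t=\sigma\log d$ to get
\[ M(\sigma)\le M(0)+\sigma B+\sigma^2T(-\sigma). \]
We have $\sum_{p\le P}(p^\sigma-1)/p\ll\sigma\log P=o(1)$, so \eqref{Tasy} gives $T(-\sigma)\ll\log P/\log Z$. Hence $\sigma T(-\sigma)=o(1/\log Z)=o(B)$. This completes the proof of Lemma \ref{sums}, and with it the proofs of all the theorems. \qed

\section{Further comments and speculations}

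The statement one would most like is Theorem \ref{main} for every constant $c$, which would give $G(X)/\cG(X)\to\infty$. We have not proved this. A detector of length $c\,\cG(X)$ costs us level $X^{4c+o(1)}$, and we cannot evaluate its sum over $[1,X]$ once the level exceeds $X$. Progress along these lines seems to need either cancellation among moduli larger than $X$, or a choice of classes for the small primes that leaves substantially fewer survivors than the choice of Erd\H{o}s and Rankin.

The constant $\frac18$ has a similar origin: the second moment in \eqref{ls} squares the level. For $\frac18<c<\frac14$, Theorem \ref{main}(ii) shows that long runs are still plentiful, but we cannot exclude that they cluster in a small proportion of the intervals of length $X^{o(1)}$.

Cram\'er's model suggests that intervals of length $\exp((\log_2X)^2)$ should almost always contain a long run. This is far shorter than the lengths in Theorem \ref{short}. The obstacle is the modulus $Q$, since all the runs that we detect begin in a single class modulo $Q$.

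Finally, as in \cite{OAI}, the divisors that we exhibit may be as large as $P$. Our results therefore say nothing new about the longest interval that can be covered by one residue class modulo each prime up to $x$. For that problem the best known lower bound remains $\gg x\log x/\log_3x$; see \cite{Fre}.

\end{document}
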